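\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{corollary*}{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fC}{\mathfrak C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\ugd}{\underline{\mathrm{gd}}}
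\newcommand{\uE}{\underline{E}}
\newcommand{\uuE}{\underline{\underline{E}}}
\newcommand{\ol}{\overline}

\title{Classifying spaces with virtually nilpotent stabilizers\\ for all finitely generated linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every finitely generated linear group, over any field, is shown to have finite dimensional classifying spaces for its virtually unipotent, its virtually nilpotent and its amenable subgroups. More generally, we determine which families defined in terms of Zariski closures have this property. It follows that the source of the Farrell--Jones assembly map of any finitely generated linear group is the equivariant homology of a finite dimensional complex with finitely generated virtually nilpotent stabilizers.
\end{abstract}

\section{Introduction}

Let $\G$ be a discrete group and let $\F$ be a family of subgroups of $\G$, that is, a non-empty collection closed under conjugation and under taking subgroups. A model for the classifying space $E_\F\G$ is a $\G$-CW complex in which the fixed point set of a subgroup is contractible if the subgroup lies in $\F$, and empty otherwise. We write $\gd_\F(\G)$ for the least dimension of a model, and for $S\leq\G$ we write $\gd_\F(S)$ for the same invariant of $S$ and the members of $\F$ that it contains. The classifying spaces for the finite and for the virtually cyclic subgroups are written $\uE\G$ and $\uuE\G$, and $\ugd(\G)$ is the least dimension of a model for $\uE\G$. A general reference is \cite{Luck}.

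The space $\uuE\G$ appears in the Farrell--Jones conjecture, and this has led to a search for finite dimensional models. Among linear groups, Degrijse and Petrosyan \cite{DP} found such models for finitely generated groups in positive characteristic. Degrijse, K\"ohl and Petrosyan \cite{DKP} found them for discrete subgroups of $\GL(n,\R)$, and for finitely generated subgroups of $\GL(n,\C)$ whose eigenvalues are algebraic integers and whose unipotent subgroups have bounded Hirsch length. Some hypothesis is needed, since $\SL(3,\Z[t])$ contains unipotent subgroups that are free abelian of infinite rank. For virtual cohomological dimension and for $\uE\G$, subgroups of large rank are the only obstruction, by work of Alperin and Shalen \cite{AS} and of Kasprowski \cite{Kas}. Larger families, such as the virtually abelian subgroups of bounded rank or the amenable subgroups, have been studied for abelian groups \cite{CMNP}, for classes of CAT(0) groups \cite{HP,Pry}, for right-angled Artin groups \cite{Leon,Li} and for braid groups \cite{FGL,Leon}.

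Our first result says that no hypothesis beyond finite generation is needed once unipotent subgroups are admitted as stabilizers.

\begin{thma}
Let $\G$ be a finitely generated subgroup of $\GL(n,K)$, where $K$ is any field. Then $\G$ has a finite dimensional classifying space for each of the following families:
\begin{itemize}
\item[(a)] the family $\U$ of virtually unipotent subgroups;
\item[(b)] the family of virtually nilpotent subgroups;
\item[(c)] the family of virtually solvable subgroups;
\item[(d)] the family $\N$ of finitely generated virtually nilpotent subgroups that have a unipotent normal subgroup with virtually cyclic quotient.
\end{itemize}
\end{thma}

By the Tits alternative (see \cite[Chapter 10]{Weh}), the family in (c) is the family of amenable subgroups. In this case the field can be replaced by a ring.

\begin{corollary*}
Let $A$ be a commutative ring. Every finitely generated subgroup of $\GL(n,A)$ has a finite dimensional classifying space for its amenable subgroups.
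\end{corollary*}

Theorem A comes from a classification. Let $G$ be a linear algebraic group over an algebraically closed field $K$. For $S\leq G$, let $\ol S$ be the Zariski closure of $S$ and $\ol S^\circ$ its identity component. By a \emph{class} in $G$ we mean a non-empty set $\fC$ of connected closed subgroups that is stable under conjugation and under taking connected closed subgroups. A class defines in each $\G\leq G$ the \emph{algebraic family}
\[ \F(\fC)=\{S\leq \G \mid \ol S^\circ\in\fC\}. \]
We say that $\fC$ is \emph{closed under unipotent extensions} if it contains every connected closed subgroup $H'\leq G$ that has a normal subgroup $H\in\fC$ with $H'/H$ unipotent.

\begin{thmb}
Let $\fC$ be a class in $G$.
\begin{itemize}
\item[(a)] If $\fC$ is closed under unipotent extensions, or if $K$ has positive characteristic, then $\gd_{\F(\fC)}(\G)<\infty$ for every finitely generated $\G\leq G$.
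\item[(b)] If $G$ is a complex reductive group, for instance $\GL(n,\C)$, and $\fC$ is not closed under unipotent extensions, then $\gd_{\F(\fC)}(\G)=\infty$ for some finitely generated $\G\leq G$.
\end{itemize}
\end{thmb}

The members of $\F(\fC)$ need not be amenable. For example, part (a) applies to the family of all subgroups that are not Zariski dense in a given non-trivial connected reductive group.

The remaining algebraic families of amenable subgroups, such as the virtually abelian subgroups, are covered by a bound on ranks. For $r\geq 0$, let $\F_r$ be the family of finitely generated virtually abelian subgroups of rank at most $r$. Thus $E_{\F_0}\G=\uE\G$ and $E_{\F_1}\G=\uuE\G$.

\begin{thmc}
Let $\G$ be a finitely generated linear group or a discrete subgroup of $\GL(n,\R)$. The following are equivalent, and they always hold in the discrete case.
\begin{itemize}
\item[(i)] The free abelian subgroups of $\G$ have bounded rank.
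\item[(ii)] $\gd_\F(\G)<\infty$ for every algebraic family $\F$ of virtually solvable subgroups.
\item[(iii)] $\gd_{\F_r}(\G)<\infty$ for every $r\geq 0$.
\item[(iv)] $\gd_{\F_r}(\G)<\infty$ for some $r\geq 0$.
\end{itemize}
\end{thmc}

For $r=1$ this gives the finite dimensionality statements in Theorems A and B of \cite{DKP}, with larger dimension bounds but with no condition on the eigenvalues. The general problem recorded in \cite{DKP}, whether every group with a finite dimensional $\uE\G$ has a finite dimensional $\uuE\G$, is not settled here. Our arguments use linearity throughout.

The proofs are given in Section 4. They combine a join construction (Section 2) with a uniform dimension bound for the Weyl groups of all Zariski closed connected subgroups of $\G$ (Section 3). The latter builds on the use of valuations and traces in \cite{AS} and on a discreteness result of Abels from \cite{DKP}.

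\medskip

We end with the consequence for $K$-theory. Let $\G$ be a finitely generated linear group and $R$ a ring. The family $\N$ contains the virtually cyclic subgroups, and its members are virtually polycyclic, so they satisfy the Farrell--Jones conjecture \cite{BFL}. The transitivity principle (see \cite{LR}) therefore gives an isomorphism
\[ \mathcal H^\G_*(\uuE\G;\mathbf K_R)\cong \mathcal H^\G_*(E_\N\G;\mathbf K_R), \]
and likewise in $L$-theory. By Theorem A(d), the skeleta of a suitable model for $E_\N\G$ yield a spectral sequence with only finitely many non-zero columns
\[ E^1_{p,q}=\bigoplus_{\sigma}\mathrm K_q(R[\G_\sigma])\ \Longrightarrow\ \mathcal H^\G_{p+q}(\uuE\G;\mathbf K_R). \]
Here $\sigma$ runs over the orbits of $p$-cells and each $\G_\sigma$ lies in $\N$. This applies also to groups such as $\SL(3,\Z[t])$, for which every model for $\uuE\G$ is infinite dimensional.

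\section{A join construction}

We begin with a standard tool, which is the argument behind \cite[Proposition 5.1]{LW}.

\begin{lemma}\label{lem:blow}
Let $X$ be a $\G$-CW complex of dimension $m$ whose stabilizers $\G_\sigma$ satisfy $\gd_\F(\G_\sigma)\leq d$. Then $X\times E_\F\G$ is $\G$-homotopy equivalent to a $\G$-CW complex of dimension at most $m+d$. In particular, if $X^S$ is contractible for all $S\in\F$, then $\gd_\F(\G)\leq m+d$.
\end{lemma}

\begin{proof}
Use induction over the skeleta of $X$. An orbit of $j$-cells contributes a copy of $(\G\times_{\G_\sigma}E_\F\G)\times D^j$. Replace $E_\F\G$ in it by a model for $E_\F\G_\sigma$ of dimension at most $d$ and make the attaching map cellular. This preserves the $\G$-homotopy type. Under the last hypothesis, $X\times E_\F\G$ is a model for $E_\F\G$.
\end{proof}

We will use the following facts without further comment.
\begin{itemize}
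\item[(F1)] If $\F\subseteq\mathcal G$, then $\gd_\F(\G)\leq \gd_{\mathcal G}(\G)+\sup_{S\in\mathcal G}\gd_\F(S)$.
\item[(F2)] If $\G$ is countable and the members of $\F$ are finitely generated, then $\gd_\F(\G)\leq 1+\sup\gd_\F(\G')$, where $\G'$ runs over the finitely generated subgroups.
\item[(F3)] A virtually polycyclic group of Hirsch length $h$ has $\ugd=h$ \cite[Example 5.26]{Luck}. Hence a countable virtually nilpotent group of Hirsch length $h$ has $\ugd\leq h+1$.
\item[(F4)] A discrete subgroup of a Lie group $L$ with finitely many components has $\ugd\leq\dim L$ \cite[Theorem 4.4]{Luck}.
\end{itemize}
Here (F1) is Lemma \ref{lem:blow} for $X=E_{\mathcal G}\G$, and (F2) is Lemma \ref{lem:blow} for the coset tree of an exhaustion of $\G$ by finitely generated subgroups.

Call a $\G$-CW complex \emph{Fin-contractible} if every finite subgroup of $\G$ has a contractible fixed point set in it. The \emph{Weyl group} of $P\leq\G$ is $W(P)=N_\G(P)/P$.

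\begin{definition}
A \emph{system of hulls} for $\F$ is a conjugation invariant subset $\cP\subseteq\F$ with two properties.
\begin{itemize}
\item[-] For every $S\in\F$, there is a smallest member $\widehat S$ of $\cP$ among those that contain a finite index subgroup of $S$.
\item[-] $\widehat P=P$ for all $P\in\cP$.
\end{itemize}
\end{definition}

Note that $\widehat S$ is normalized by $S$, and that $S'\leq S$ implies $\widehat{S'}\leq\widehat S$. The next theorem plays the role that the push-out of L\"uck and Weiermann \cite{LW} plays in \cite{DKP}. It makes no assumption on the homotopy type of the fixed point sets of infinite subgroups of $W(P)$, and we will need this freedom. The contraction in its proof is a variant of Quillen's conical contraction of posets \cite[\S 1]{Qui}.

\begin{theorem}\label{th:join}
Let $\cP$ be a system of hulls for $\F$ in which every chain has at most $\ell$ members. Suppose that for each $P\in\cP$ there is a Fin-contractible $W(P)$-CW complex $X_P$ of dimension at most $d$ whose stabilizers in $N_\G(P)$ lie in $\F$. Then
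\[ \gd_\F(\G)\leq \ell(d+1)-1. \]
\end{theorem}

\begin{proof}
Choose $X_P$ for one $P$ in each conjugacy class and induce up, so that $\G$ acts on $\coprod_{P\in\cP}X_P$ with $gX_P=X_{gPg^{-1}}$. Inside the join of all the $X_P$, consider the subcomplex
\[ Y=\bigcup_{P_0<\dots<P_j}X_{P_0}*\dots*X_{P_j}, \]
where the union is over the chains in $\cP$. Its dimension is at most $\ell(d+1)-1$. An element that preserves a cell $e_0*\dots*e_j$ preserves the underlying chain, hence each $P_i$ and each $e_i$. It thus fixes the cell pointwise. So $Y$ is a $\G$-CW complex with stabilizers in $\F$.

Fix $S\in\F$. We must show that $Y^S$ is contractible. Let $\cQ$ be the set of all $P\in\cP$ that are normalized by $S$ and have $X_P^S\neq\emptyset$. For $\cR\subseteq\cQ$, let $Y(\cR)$ be the union of the joins $X_{P_0}^S*\dots*X_{P_j}^S$ over the chains in $\cR$. Then $Y^S=Y(\cQ)$.

Let $\cQ_+$ be the set of all $P\in\cP$ that are normalized by $S$ and contain $\widehat S$. For such $P$ the image of $S$ in $W(P)$ is finite, so $X_P^S$ is contractible. In particular $\cQ_+\subseteq\cQ$. Since a join with a contractible complex is contractible, we have:
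\begin{itemize}
\item[($*$)] if $\cR\subseteq\cQ_+$ has a least element, then $Y(\cR)$ is contractible.
\end{itemize}
This applies to $\cQ_+$ itself, whose least element is $\widehat S$.

It also applies to $\cQ_{>P}\cap\cQ_+$ for every $P\in\cQ\smallsetminus\cQ_+$, where $\cQ_{>P}=\{P'\in\cQ\mid P'>P\}$. Indeed, $P$ acts trivially on $X_P$ and $S$ fixes a point of it, so $PS\in\F$. The hull $\widehat{PS}$ is normalized by $S$ and contains both $\widehat P=P$ and $\widehat S$. So it lies in $\cQ_{>P}\cap\cQ_+$. Every member of this set contains the finite index subgroup $P(S\cap\widehat S)$ of $PS$, and therefore contains $\widehat{PS}$.

We claim that $Y(\cR\cap\cQ_+)\subseteq Y(\cR)$ is a homotopy equivalence for every upward closed subset $\cR$ of $\cQ$. We use induction on the largest number $i$ of members of a chain in $\cR\smallsetminus\cQ_+$. The case $i=0$ is trivial. If $i>0$, let $\mathcal M$ be the set of minimal elements of $\cR\smallsetminus\cQ_+$. They are minimal in $\cR$, because $\cQ_+$ is upward closed. So $Y(\cR)$ is obtained from $Y(\cR\smallsetminus\mathcal M)$ by attaching $X_P^S*Y(\cQ_{>P})$ along $Y(\cQ_{>P})$, for each $P\in\mathcal M$. The induction hypothesis applies to $\cQ_{>P}$. Together with the previous paragraph, it shows that $Y(\cQ_{>P})$ is contractible, and then so is $X_P^S*Y(\cQ_{>P})$. Hence $Y(\cR\smallsetminus\mathcal M)\subseteq Y(\cR)$ is a homotopy equivalence. The induction hypothesis for $\cR\smallsetminus\mathcal M$ now proves the claim.

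Taking $\cR=\cQ$, we find that $Y^S\simeq Y(\cQ_+)$ is contractible.
\end{proof}

As a first application we record a rough bound. Sharper ones are known, see \cite{CMNP,Leon,Pry}.

\begin{corollary}\label{cor:ab}
If $S$ is a countable virtually abelian group of rank at most $a$, then $\gd_{\F_r}(S)\leq (a+1)^2$ for all $r$.
\end{corollary}

\begin{proof}
Suppose first that $S$ is finitely generated, and choose a free abelian normal subgroup $S_0$ of finite index. The direct summands of $S_0$ of rank at most $r$ form a system of hulls for $\F_r$. Theorem \ref{th:join} with $X_P=\uE W(P)$ gives $\gd_{\F_r}(S)\leq(a+1)^2-1$. The general case follows from (F2).
\end{proof}

\section{On the Weyl groups of linear groups}

Let $K$ be an algebraically closed field. We identify algebraic groups with their $K$-points and refer to \cite{Borel} for their basic theory. The ambient group $G$ of a class is viewed as a closed subgroup of some $\GL(n,K)$. For $S\leq\GL(n,K)$ we put $S^\circ=S\cap\ol S^\circ$. This is a normal subgroup of finite index in $S$ which is dense in $\ol S^\circ$. The group $\ol S^\circ$ does not change when $S$ is replaced by a subgroup of finite index. In particular, $S$ is virtually unipotent, abelian, nilpotent or solvable exactly when $\ol S^\circ$ is unipotent, abelian, nilpotent or solvable.

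Call a subgroup $P$ of $\G\leq\GL(n,K)$ \emph{closed and connected} if $\ol P$ is connected and $P=\G\cap\ol P$.

\begin{lemma}\label{lem:hulls}
The closed and connected members of an algebraic family $\F$ form a system of hulls for $\F$ in which every chain has at most $n^2+1$ members.
\end{lemma}

\begin{proof}
For $S\in\F$ put $\widehat S=\G\cap\ol S^\circ$. This group contains $S^\circ$, so its closure is $\ol S^\circ$. Hence it is closed and connected and lies in $\F$. If a closed and connected $P$ contains a finite index subgroup of $S$, then $\ol P\geq\ol S^\circ$ and so $P\geq\widehat S$. Clearly $\widehat P=P$. Finally, $\dim\ol P$ increases strictly along a chain.
\end{proof}

It remains to construct the complexes $X_P$, with a dimension bound that does not depend on $P$. We treat discrete groups first, following the argument used in \cite[\S 3]{DKP} for cyclic subgroups. It relies on a result of Abels \cite[Proposition 3.1]{DKP}: a discrete subgroup of a real algebraic group whose image modulo the radical is Zariski dense has discrete image modulo the radical.

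\begin{proposition}\label{prop:discrete}
Let $\G$ be a discrete subgroup of $\GL(n,\R)$ and let $\F$ be an algebraic family of virtually solvable subgroups. Then $\gd_\F(\G)<(n^2+1)(2n^2+1)$.
\end{proposition}

\begin{proof}
Let $P\in\F$ be closed and connected, let $\Lambda=N_\G(P)$ and let $R$ be the radical of $\ol\Lambda$. The group $\ol P$ is connected, solvable and normal in $\ol\Lambda$, so $P\leq R$. By the result of Abels, $Q=\Lambda/(\Lambda\cap R)$ is discrete in $\ol\Lambda(\R)/R(\R)$. Hence $\ugd(Q)\leq n^2$. The group $\Lambda\cap R$ is discrete in a solvable Lie group with finitely many components. All its subgroups are therefore finitely generated \cite[Proposition 3.8]{Rag}, so it is polycyclic. Its Hirsch length is at most $n^2$ by (F3) and (F4).

Thus $W(P)$ acts on $\uE Q$ with virtually polycyclic stabilizers of Hirsch length at most $n^2$. Lemma \ref{lem:blow} gives $\ugd(W(P))\leq 2n^2$, and we apply Theorem \ref{th:join} with $X_P=\uE W(P)$.
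\end{proof}

Put $c(m)=(m^4+1)(2m^4+1)$. The trace argument in the next lemma is classical; compare \cite[\S 2]{AS}.

\begin{lemma}\label{lem:traces}
Suppose that the characteristic polynomials of all elements of $\Lambda\leq\GL(m,K)$ have their coefficients in the prime ring of $K$. Then $\gd_\U(\Lambda)\leq c(m)$.
\end{lemma}

\begin{proof}
In positive characteristic only finitely many characteristic polynomials occur on $\Lambda$, hence on $\ol\Lambda$. So the characteristic polynomial is constant on $\ol\Lambda^\circ$. Then $\Lambda\in\U$, and a point is a model.

In characteristic zero, let $T\subseteq M_m(K)$ be the $\Z$-span of $\Lambda$. It is a ring on which the trace takes integer values. Consider the two-sided ideal
\[ J=\{x\in T\mid \mathrm{tr}(xy)=0\text{ for all }y\in T\}. \]
All positive powers of an element of $J$ have trace zero, so the elements of $J$ are nilpotent. Choose $g_1,\dots,g_j\in\Lambda$ that form a basis of the $K$-span of $\Lambda$. The map $x\mapsto(\mathrm{tr}(xg_i))_i$ embeds $T/J$ in $\Z^j$. So $T/J\cong\Z^r$ with $r\leq m^2$, and left multiplication defines a homomorphism $\lambda\colon\Lambda\to\GL(r,\Z)$.

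The matrix $\lambda(g)$ is unipotent if and only if some power of $g-1$ lies in $J$, that is, if and only if $g$ is unipotent. Hence $S\leq\Lambda$ is virtually unipotent if and only if $\lambda(S)$ is. It follows that a model for $E_\U\GL(r,\Z)$ is, via $\lambda$, a model for $E_\U\Lambda$. Now apply Proposition \ref{prop:discrete}.
\end{proof}

For the rest of this section we fix a subring $B$ of $K$ that is a polynomial ring, in at most countably many variables, over $\mathbb F_p$ or over $\Z[1/N]$. Let $k$ be its field of fractions. Consider the following discrete valuations of $k$:
\begin{itemize}
\item[-] the valuation $f/g\mapsto\deg g-\deg f$ given by the total degree, if there is at least one variable;
\item[-] in characteristic zero, the Gauss extensions of the $p$-adic valuations for the primes $p$ dividing $N$.
\end{itemize}
Let $s$ be their number. The ring $B$ is integrally closed, and an element of $B$ on which all these valuations are non-negative lies in the prime ring. Put $d(m)=sm+c(m)$. We call a group of matrices over $K$ \emph{$B$-integral} if the eigenvalues of all its elements are integral over $B$.

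\begin{proposition}\label{prop:unip}
Let $k\subseteq E\subseteq E'\subseteq K$ be fields, with $E'/k$ finite and $E'/E$ purely inseparable. Let $\Lambda\leq\GL(m,E')$ be $B$-integral. Then there is a Fin-contractible $\Lambda$-CW complex of dimension at most $d(m[E:k])$ with virtually unipotent stabilizers.
\end{proposition}

\begin{proof}
If $E'\neq E$, a power of the Frobenius map, applied to the matrix entries, embeds $\Lambda$ in $\GL(m,E)$. Restriction of scalars then embeds it in $\GL(m[E:k],k)$. The first step replaces eigenvalues by their images under the Frobenius power, and the second adds their conjugates over $k$. So the image is $B$-integral, and an element is unipotent if and only if its image is. We may therefore assume that $E'=k$. The characteristic polynomials of the elements of $\Lambda$ then have coefficients in $B$.

As in \cite{AS}, we let $\Lambda$ act on a product of buildings. Let $v$ be one of our valuations, with valuation ring $\mathcal O$ and uniformizer $\pi$. Let $\Delta_v$ be the simplicial complex whose vertices are the $\mathcal O$-lattices in $k^m$ and whose simplices are the chains $L_0\subset\dots\subset L_j$ with $\pi L_j\subseteq L_0$. It has dimension $m$. An element that preserves a simplex fixes its vertices, and its characteristic polynomial has coefficients in $\mathcal O$.

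We recall why $\Delta_v$ is Fin-contractible. A finite subgroup $S$ preserves a lattice $M$. For $i\in\Z$, the formula $f_i(L)=L+\pi^iM$ defines a simplicial self-map of $\Delta_v^S$. For a simplex as above and $0\leq a\leq j$, the lattices
\[ f_i(L_0)\subseteq\dots\subseteq f_i(L_a)\subseteq f_{i-1}(L_a)\subseteq\dots\subseteq f_{i-1}(L_j) \]
span a simplex, because $\pi f_{i-1}(L_j)\subseteq f_i(L_0)$. So $f_i$ is homotopic to $f_{i-1}$. On any finite subcomplex, $f_i$ is the inclusion for $i\gg0$ and is constant for $i\ll0$. Hence $\Delta_v^S$ is contractible.

The product $X=\prod_v\Delta_v$ is thus a Fin-contractible $\Lambda$-CW complex of dimension $sm$. Its stabilizers satisfy the hypothesis of Lemma \ref{lem:traces}. The product $X\times E_\U\Lambda$ is Fin-contractible and has stabilizers in $\U$. By Lemma \ref{lem:blow}, it is $\Lambda$-homotopy equivalent to a complex of dimension at most $sm+c(m)$, and this complex inherits both properties.
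\end{proof}

Now let $F\subseteq K$ be a finite extension of $k$ and let $\G$ be a $B$-integral subgroup of $\GL(n,F)$. Note that $\G$ is countable. We put
\[ h=n\,d(n[F:k]),\qquad D=d(n^2[F:k])+h+1. \]
For $S\leq\G$, let $V_1,\dots,V_c$ be the composition factors of $K^n$ as a module over $\ol S^\circ$, or equivalently over $S^\circ$. Let $\delta_i$ be the determinant of the action on $V_i$, and let
\[ \delta_S=(\delta_1,\dots,\delta_c)\colon \ol S^\circ\to (K^\times)^c. \]

\begin{lemma}\label{lem:rank}
For every $S\leq\G$, the abelian group $\delta_S(S^\circ)$ has rank at most $h$. If $S$ is virtually solvable, then the unipotent elements of $S^\circ$ form a normal subgroup $S_u$ of $S$, and $S/S_u$ is virtually abelian of rank at most $h$.
\end{lemma}

\begin{proof}
A composition series for $S^\circ$ can be chosen over the algebraic closure $\ol F$ of $F$. An $F$-automorphism $\sigma$ of $\ol F$ fixes the matrices in $S^\circ$. So it carries this series to another composition series, whose determinant characters on $S^\circ$ are the $\sigma\circ\delta_i$. By the Jordan--H\"older theorem, $\sigma$ permutes the characters $\delta_i|_{S^\circ}$. Hence the field $F(\delta_i(S^\circ))$ has separable degree at most $c\leq n$ over $F$.

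The values of $\delta_i$ are products of eigenvalues. So any subgroup $\Z^j$ of $\delta_i(S^\circ)$ is a $B$-integral subgroup of $\GL(1,E')$, where $E'$ is finite and purely inseparable over a field $E$ with $[E:F]\leq n$. By Proposition \ref{prop:unip}, it acts freely on a contractible complex of dimension at most $d(n[F:k])$. This bounds $j$ and proves the first statement.

If $S$ is virtually solvable, the $V_i$ are lines by the Lie--Kolchin theorem. So $S_u$ is the kernel of $\delta_S$ on $S^\circ$, and the second statement follows.
\end{proof}

The following proposition is the main step. The Weyl group of $P$ embeds in a quotient of algebraic groups, but the size of a faithful representation of this quotient need not be bounded. We therefore treat its semisimple part and its toral part separately.

\begin{proposition}\label{prop:weyl}
Let $P$ be a closed and connected subgroup of $\G$. There is a Fin-contractible $W(P)$-CW complex $X_P$ of dimension at most $D$ such that $\ol S^\circ/\,\ol P$ is unipotent for the stabilizer $S\leq N_\G(P)$ of any point of $X_P$.
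\end{proposition}

\begin{proof}
Let $\Lambda=N_\G(P)$ and $H=\ol P$. Then $H$ is normal in $\ol\Lambda$. Let $U$ be the unipotent radical of $\ol\Lambda$ and let $q\colon\ol\Lambda\to L=\ol\Lambda/HU$ be the quotient map. The group $L^\circ$ is reductive. Consider the homomorphisms
\[ \rho=\mathrm{Ad}\circ q\colon\ol\Lambda\to\GL(\mathrm{Lie}(L)),\qquad \alpha\colon\ol\Lambda\to L/[L^\circ,L^\circ]. \]
Both are trivial on $P$.

We first study $\rho(\Lambda)$. The groups $\ol\Lambda$ and $H$ have dense sets of $F$-points, so they are defined over $F$. Hence $U$, $L$ and $q$ are defined over the perfect closure of $F$. In a suitable basis, $\rho$ is then given by finitely many regular functions defined over one finite purely inseparable extension $F'$ of $F$. So $\rho(\Lambda)\leq\GL(m,F')$ with $m\leq n^2$.

The group $\rho(\Lambda)$ is $B$-integral. Indeed, for $g\in\Lambda$ the eigenvalues of $\rho(g)$ are those of $\rho(g_s)$, where $g_s\in\ol\Lambda$ is the semisimple part of $g$. The closure of $\langle g_s\rangle$ is conjugate to a closed subgroup of the diagonal torus, and the characters of such a subgroup extend to the diagonal torus. So each eigenvalue of $\rho(g)$ is a product of eigenvalues of $g$ and of $g^{-1}$. Proposition \ref{prop:unip} now gives a Fin-contractible $\rho(\Lambda)$-CW complex $X'$ of dimension at most $d(n^2[F:k])$ with virtually unipotent stabilizers.

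Next we study $\alpha(\Lambda)$. Its finite index subgroup $\alpha(\Lambda^\circ)$ is abelian. The connected reductive group $\ol\Lambda^\circ/U$ is the product of its commutator subgroup and a central torus $Z$. Both $\delta_\Lambda$ and $\alpha$ are defined on this group and are trivial on its commutator subgroup. The torus $Z$ acts by scalars on each composition factor $V_i$. It acts faithfully on $\bigoplus V_i$, since an element acting trivially there is unipotent. So $\delta_\Lambda$ has finite kernel on $Z$, and $\alpha(\ker\delta_\Lambda)$ is finite. By Lemma \ref{lem:rank}, $\alpha(\Lambda^\circ)$ has rank at most $h$. Let $X''$ be a model for $\uE\alpha(\Lambda)$ of dimension at most $h+1$.

The product $X_P=X'\times X''$ is a Fin-contractible $W(P)$-CW complex of dimension at most $D$. Let $S\leq\Lambda$ be a point stabilizer. It contains $P$, so $H$ is normal in $\ol S^\circ$. Moreover, $\rho(\ol S^\circ)$ is unipotent and $\alpha(\ol S^\circ)$ is trivial. Let $T$ be a maximal torus of $\ol S^\circ$. The torus $q(T)$ acts trivially on $\mathrm{Lie}(L)$, so it is central in $L^\circ$. It also lies in the semisimple group $[L^\circ,L^\circ]$, so it is trivial. Thus $T\leq HU$. As $HU/H$ is unipotent, we get $T\leq H$. The image of $T$ is a maximal torus of the connected group $\ol S^\circ/H$, so this group is unipotent.
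\end{proof}

\section{The proofs of the main theorems}

Let $\G$ be a finitely generated subgroup of $\GL(n,K)$. We may take $K$ to be algebraically closed. The entries of the elements of $\G$ generate a finitely generated ring $A$. By Noether normalization, there is a ring $B\subseteq K$ as in Section 3 over which all elements of $A$ are integral. So $\G$ is a $B$-integral subgroup of $\GL(n,F)$ for a finite extension $F$ of $k$. This is the only consequence of finite generation that we use in the upper bounds below.

\begin{proof}[Proof of Theorem B]
(a) Let $\F=\F(\fC)$, let $P\in\F$ be closed and connected, and let $X_P$ be the complex of Proposition \ref{prop:weyl}. If $\fC$ is closed under unipotent extensions, the stabilizers of $X_P$ lie in $\F$. Lemma \ref{lem:hulls} and Theorem \ref{th:join} then give
\begin{equation}\label{eq:bound}
\gd_{\F}(\G)\leq (n^2+1)(D+1)-1.
\end{equation}

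Now let $K$ have positive characteristic and let $\fC$ be arbitrary. For a stabilizer $S$ of $X_P$ we have $S\cap\ol P=P$, so $S/P$ embeds in the virtually unipotent group $\ol S/\ol P$. Hence $S/P$ is countable and locally finite, and $\ugd(S/P)\leq1$. Lemma \ref{lem:blow} gives $\ugd(W(P))\leq D+1$. The stabilizers in $N_\G(P)$ of a model for $\uE W(P)$ are finite extensions of $P$, so they lie in $\F$. Theorem \ref{th:join} therefore applies to these models.

(b) A connected unipotent group has a normal series whose factors are isomorphic to the additive group $\C$. So there are connected closed subgroups $H\lhd H'$ of $G$ with $H\in\fC$, $H'\notin\fC$ and $H'/H\cong\C$. The unipotent part of any element of $H'\smallsetminus H$ again lies in $H'\smallsetminus H$. Write it as $\exp x$ with $x$ nilpotent, and put $u(z)=\exp(zx)$. Then $u$ induces an isomorphism $\C\to H'/H$.

Let $\tau\in\C$ be transcendental. By the Jacobson--Morozov theorem there is $g\in G$ with $gu(z)g^{-1}=u(\tau z)$ for all $z$. The group $H$ is generated by a torus and finitely many one-parameter unipotent subgroups, and each of these has a Zariski dense cyclic subgroup. So $H$ has a finitely generated Zariski dense subgroup. Let $\G$ be generated by this subgroup, $g$ and $u(1)$. Then $P=\G\cap H$ is dense in $H$, and $\G$ contains the group $u(\Z[\tau])$, which is free abelian of infinite rank and normalizes $P$.

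Let $X$ be a model for $E_{\F(\fC)}\G$. The group $u(\Z[\tau])$ acts on the contractible complex $X^P$. For $z\neq0$ the group $\langle P,u(z)\rangle$ is dense in $H'$, so it has no fixed point. The action is therefore free, and $X$ is infinite dimensional.
\end{proof}

\begin{proof}[Proof of Theorem A]
The classes of connected unipotent and of connected solvable subgroups are clearly closed under unipotent extensions. So is the class of connected nilpotent subgroups. Indeed, let $H\lhd H'$ be connected, with $H$ nilpotent and $H'/H$ unipotent. The unique maximal torus $T$ of $H$ is normal in $H'$, hence central by the rigidity of tori, and $H'/T$ is unipotent. So $H'$ is nilpotent. Parts (a), (b) and (c) now follow from Theorem B.

For (d), by (b) and (F1) it is enough to bound $\gd_\N(S)$ uniformly for the virtually nilpotent subgroups $S$ of $\G$. By Lemma \ref{lem:rank} and Corollary \ref{cor:ab}, there is a model $X$ for $\uuE(S/S_u)$ of dimension at most $(h+1)^2$. Every unipotent subgroup of $S$ has finite image in $S/S_u$. So every subgroup of $S$ that lies in $\N$ has virtually cyclic image, and its fixed point set in $X$ is contractible. Let $S'\leq S$ be a stabilizer of $X$. All finitely generated subgroups of $S'$ lie in $\N$, so $\gd_\N(S')\leq1$ by (F2). Lemma \ref{lem:blow} gives $\gd_\N(S)\leq(h+1)^2+1$.
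\end{proof}

\begin{proof}[Proof of the Corollary]
Let $\G\leq\GL(n,A)$ be finitely generated. We may assume that $A$ is finitely generated. Then $A$ has finitely many minimal primes $\mathfrak p_1,\dots,\mathfrak p_j$, and their intersection is a nilpotent ideal. Let $\G_i$ be the image of $\G$ in $\GL(n,A/\mathfrak p_i)$. The kernel of $\G\to\prod\G_i$ is nilpotent. So a subgroup of $\G$ is amenable if and only if its image in every $\G_i$ is amenable. The product of the models that Theorem A(c) provides for the $\G_i$ is the required model for $\G$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Discrete subgroups of $\GL(n,\R)$ satisfy (i) by (F3) and (F4), and they satisfy (ii) by Proposition \ref{prop:discrete}.

(i)$\Rightarrow$(ii). By the above and Theorem B(a), we may assume that $\G$ is finitely generated and that the characteristic is zero. Let $a$ bound the ranks of the free abelian subgroups. A finitely generated unipotent subgroup $V$ of $\G$ is torsion-free and nilpotent. A maximal abelian normal subgroup $M$ of $V$ is its own centralizer, so $V/M$ is a unipotent subgroup of $\mathrm{Aut}(M)\leq\GL(a,\Z)$. Hence $V$ has Hirsch length at most $a(a+1)/2$. By Lemma \ref{lem:rank}, every virtually solvable subgroup of $\G$ has Hirsch length at most $b=h+a(a+1)/2$.

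Let $P\in\F$ be closed and connected, and let $S$ be a stabilizer of the complex $X_P$ of Proposition \ref{prop:weyl}. The group $S/P$ embeds in $\ol S/\ol P$, so it is virtually nilpotent. As $P$ is solvable, $S$ is virtually solvable. Thus $S/P$ has Hirsch length at most $b$, and $\ugd(S/P)\leq b+1$. Lemma \ref{lem:blow} gives $\ugd(W(P))\leq D+b+1$. Now apply Theorem \ref{th:join} to models for the spaces $\uE W(P)$.

(ii)$\Rightarrow$(iii). The finite subgroups form an algebraic family, so $a=\ugd(\G)$ is finite. It bounds the ranks of the virtually abelian subgroups. These also form an algebraic family, and (iii) follows from (F1) and Corollary \ref{cor:ab}.

(iii)$\Rightarrow$(iv) is trivial.

(iv)$\Rightarrow$(i). Let $X$ be a model for $E_{\F_r}\G$ and let $\Z^r\times\Z^j\leq\G$. Then $\Z^j$ acts freely on the contractible complex $X^{\Z^r}$, so $j\leq\dim X$.
\end{proof}

\section{The case of $\SL(n,\Z[t])$}

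We illustrate the results with the special linear groups over polynomial rings. Since a single valuation controls all the variables, the bounds do not depend on their number.

\begin{proposition}
Let $B$ be a polynomial ring over $\Z$ in a non-empty, at most countable set of variables, and let $\G=\SL(n,B)$ with $n\geq2$.
\begin{itemize}
\item[(a)] For each family $\F$ in Theorem A, $\gd_\F(\G)$ is bounded by a number that depends only on $n$.
\item[(b)] $\gd_{\F_r}(\G)=\infty$ for every $r\geq0$.
\item[(c)] $\G$ has a finite dimensional classifying space for the family of all virtually abelian subgroups if and only if $n=2$.
\end{itemize}
\end{proposition}

\begin{proof}
The group $\G$ is $B$-integral, with $F=k$ and $s=1$. So $h$ and $D$ depend only on $n$, and (a) follows from \eqref{eq:bound} and the proof of Theorem A.

Write $e_{ij}(b)$ for the elementary matrices. The group $e_{12}(B)$ is free abelian of infinite rank, so (b) follows as in the last step of the proof of Theorem C.

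Connected nilpotent subgroups of $\SL(2,K)$ are abelian, so for $n=2$ part (c) is contained in (a). For $n\geq3$, let $P$ be the abelian group generated by $e_{12}(1)$ and $e_{13}(B)$. It is normalized by $e_{23}(B)$. For $b\neq0$ the group $\langle P,e_{23}(b)\rangle$ contains an integral Heisenberg group, so it is not virtually abelian. Hence $e_{23}(B)$ acts freely on the fixed point set of $P$ in any model, and the model is infinite dimensional.
\end{proof}

Part (a) shows that finite generation can be relaxed. It cannot be dropped, even for the amenable family. For every $j$, the group $\SL(2,\C)$ contains the fundamental group of a closed manifold covered by $(\mathbb H^2)^j$, namely a torsion-free cocompact irreducible arithmetic lattice in $\SL(2,\R)^j$ embedded through one factor. This manifold has positive simplicial volume. By Gromov's vanishing theorem \cite{Gro}, in the form given in \cite{LS}, every classifying space for the amenable subgroups of its fundamental group has dimension at least $2j$. So the abstract group $\SL(2,\C)$ has no finite dimensional classifying space for its amenable subgroups.

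\end{document}
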